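\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\bStr}{\mathbf{Str}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\bf A short proof of $R$-triviality of $F_4$ up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
{\it We show that every Albert algebra $A$, over any field, has an isotope whose automorphism group is $R$-trivial. In particular $\bAut(A)$ is $R$-trivial when all isotopes of $A$ are isomorphic. This reproves the two main theorems of Thakur's paper ``On $R$-triviality of $F_4$-II'' and removes the hypothesis on cube roots of unity from the second. The key step turns a rational curve of norm similarities into a rational curve of automorphisms by solving four linear equations.}
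\end{abstract}

\section{\bf Introduction}
The groups of type $F_4$ over a field $k$ are the groups $\bAut(A)$, with $A$ an Albert algebra over $k$. Their $R$-triviality was established for first Tits constructions by Thakur (\cite{Th-5}) and, in characteristic not $2$ or $3$, by Alsaody, Chernousov and Pianzola (\cite{ACP-1}). Thakur then proved in (\cite{Th-6}) that $\bAut(A)$ is $R$-trivial if all isotopes of $A$ are isomorphic, and that some isotope of $A$ has an $R$-trivial automorphism group if $k$ contains the cube roots of unity. We obtain both results from one statement: \emph{every Albert algebra over every field has an isotope with $R$-trivial automorphism group}.

The idea of reaching $\bAut(A)$ through the structure group $\bStr(A)$ comes from (\cite{ACP-1}). The argument there needs the isotopes of $A$ to be isomorphic over every extension of $k$, and by Petersson and Thakur (\cite{PT}, \S6) this happens only for first Tits constructions. We replace it by an explicit device, which appears to be new. If the norm satisfies $N(x+ty)=N(x)+t^3N(y)$, then a scalar multiple of $U_xU_y^{-1}$ carries $x$ to $y$. In a suitable isotope, linear algebra joins $1$ to $\psi(1)$ by three such steps, for any norm similarity $\psi$. Doing this along a curve in $\bStr(A)$ moves the curve into $\bAut(A)$. These chains resemble Rost's chains of Kummer elements in associative algebras (\cite{Ro}), but his theorem is not used.

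We need two known results, and we prove both. The first is Thakur's theorem that an Albert division algebra has an isotope with a cyclic cubic subfield (\cite{Th-3}). The second is that automorphisms of such an isotope are $R$-equivalent to $1$ in $\bStr(A)$, a part of the solution of the Tits--Weiss conjecture (\cite{Th-4}, \cite{ACP-2}). Our proof of the second condenses that of (\cite{Th-4}) and keeps its main idea, which is to play a Galois automorphism of the subfield against a fixed vector.

The proof in (\cite{Th-6}) relies on the rationality of stabilizers of $9$-dimensional subalgebras (obtained in \cite{ACP-2} from a norm principle), two Skolem--Noether theorems for Jordan algebras, isomorphism criteria for Tits processes, the invariant $f_5$, and Jacobson's simplicity theorem. The proof below uses none of these.

\section{\bf Preliminaries}
The field $k$ is arbitrary. General references are (\cite{GPR}) and (\cite{KMRT}). An Albert algebra $A$ over $k$ has dimension $27$ and carries a cubic norm $N$, a quadratic adjoint $\#$ with $1^\#=1$, and a nondegenerate symmetric bilinear trace $T$. Put $T(x)=T(x,1)$ and $x\times y=(x+y)^\#-x^\#-y^\#$. The form $T(x\times y,z)$ is symmetric, and the following hold in all scalar extensions:
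\begin{gather}
N(x+y)=N(x)+T(x^\#,y)+T(x,y^\#)+N(y),\qquad x^{\#\#}=N(x)x,\label{e1}\\
U_xy=T(x,y)x-x^\#\times y,\qquad U_xU_{x^\#}=N(x)^2\,\mathrm{id},\label{e2}\\
1\times x=T(x)1-x,\label{e3}\\
x\times x^\#=\bigl(T(x)T(x^\#)-N(x)\bigr)1-T(x^\#)x-T(x)x^\#.\label{e4}
\end{gather}
An element is invertible when its norm is nonzero. Either $N$ is anisotropic, in which case $A$ is a \emph{division algebra} and $k$ is infinite, or $A$ is \emph{reduced}. If $W\subset A$ is a subspace of dimension $n$, the span $W^\#$ of the adjoints of its elements has dimension at most $n(n+1)/2$.

\medskip\noindent
{\bf Tits constructions :} Let $K/k$ be a quadratic \'etale algebra with conjugation $\kappa\mapsto\bar\kappa$. Let $(B,\sigma)$ be a central simple algebra of degree $3$ with unitary involution and center $K$, and let $S=(B,\sigma)_+$ be its Jordan algebra of symmetric elements. For $u\in S$ and $\mu\in K^\times$ with $N_B(u)=\mu\bar\mu$, the Albert algebra $J(B,\sigma,u,\mu)$ is the orthogonal sum $S\oplus B$, with $1=(1,0)$, $(x,0)\times(0,z)=(0,-xz)$ and
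\begin{equation}\label{norm}
N(x,z)=N_B(x)+T_K(\mu N_B(z))-T_B(xzu\sigma(z)).
\end{equation}
Every Albert algebra has this form. We allow $K=k\times k$, so that $B=D\times D^{\mathrm{op}}$ and $S=D_+$; this is the first construction. If $A$ is a division algebra, so is $B$ (respectively $D$). We use the following standard fact (\cite{GPR}, \S46; \cite{McC}, Thms.~8, 9).

\begin{itemize}
\item[(S)] In an Albert division algebra $A$, a separable cubic subfield and an element outside it generate a subalgebra $S$ of dimension $9$, and one can write $A=J(B,\sigma,u,\mu)$ with $S$ as the first summand.
\end{itemize}

\noindent
{\bf Norm similarities, isotopes :} The group $\bStr(A)$ consists of the linear bijections that preserve $N$ up to a scalar, and $\bAut(A)$ is the stabilizer of $1$ in it. Their groups of $k$-points are written $\Str(A)$ and $\Aut(A)$. For invertible $e$ we have $U_e\in\Str(A)$, and the \emph{isotope with identity $e$} is the Albert algebra $A^{(e^{-1})}$. It has the same underlying space as $A$, and its norm is $N(e)^{-1}N$. So its structure group is $\bStr(A)$ and its automorphism group is the stabilizer of $e$. An isotope of an isotope is an isotope. If $e$ lies in a subfield $L$ of $A$, then $L$ is also a subfield of the isotope, isomorphic to the original one by $l\mapsto el$.

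\medskip\noindent
{\bf Albert algebras and algebraic groups :} Every automorphism of $A$ fixes pointwise a subspace of dimension at least $3$ (compare \cite{Th-2}, Thm.~4.1). Indeed, this is a closed condition on $\bAut(A)$. It holds on every maximal torus, because the zero weight of $A$ has multiplicity $3$, and the union of the maximal tori is dense.

\medskip\noindent
{\bf $R$-triviality of algebraic groups :} Let $G$ be a connected linear algebraic group over $k$. A \emph{path} in $G$ is an element $\gamma\in G(k(t))$ that is regular at $t=0$ and $t=1$. We write $\gamma_0,\gamma_1$ for its values there, and use the same subscripts for vectors depending on $t$. The points $\gamma_1$, for paths with $\gamma_0=1$, form the subgroup $RG(k)$ of elements $R$-equivalent to $1$. The two ends of any path lie in the same coset of $RG(k)$. The group $G$ is \emph{$R$-trivial} if $RG(F)=G(F)$ for every field $F\supset k$. Reductive groups of rank at most $2$ are rational, hence $R$-trivial (\cite{Vos}).

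We abbreviate $\cR=R\bStr(A)(k)$. This group is the same for all isotopes of $A$. It contains the nonzero scalars and the operators $U_x$ with $x$ invertible, as one sees by joining $1$ to $x$ by a line.

\section{\bf $R$-triviality results}
We first dispose of reduced algebras, by a standard argument for isotropic groups (compare \cite{CP}).

\begin{proposition}\label{reduced}
A reduced Albert algebra has an isotope with $R$-trivial automorphism group.
\end{proposition}
\begin{proof}
The algebra is an isotope of the algebra of hermitian $3\times3$ matrices over an octonion algebra. Take the isotope whose identity is the matrix $E_{13}+E_{22}+E_{31}$. Its automorphism group $G$ contains the split torus $\{U_{\mathrm{diag}(s,1,s^{-1})}\}$, so $G$ is isotropic over every extension of $k$. It is therefore enough to prove $RG(k)=G(k)$.

The group $G(k)$ is generated by the $k$-points of the unipotent radicals of two opposite minimal parabolic subgroups and of their common Levi subgroup $M$ (\cite{BT}, 6.2, 6.11). The radicals are affine spaces. Since $G$ is adjoint of inner type, the center $Z$ of $M$ is a split torus, so paths in $M/Z$ lift to $M$ by Hilbert's Theorem 90. By (\cite{Ti}), $M/Z$ is trivial or is $\mathbf{SO}(q)$ for an anisotropic form $q$ of dimension $7$. By the Cartan--Dieudonn\'e theorem, $\mathbf{SO}(q)(k)$ is generated by products $s_vs_w$ of two reflections (in characteristic $2$ the identity is a reflection). Moving $w$ to $v$ along a line joins $s_vs_w$ to $1$.
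\end{proof}

We turn to division algebras. For invertible $x,y\in A$ write $x\approx y$ if $N(x+ty)=N(x)+t^3N(y)$ as polynomials in $t$. By (\ref{e1}), this means
$$T(x^\#,y)=T(x,y^\#)=0.$$
The relation is symmetric, is preserved by $\bStr(A)$, and is the same in all isotopes. Call a subspace $P\subset A$ a \emph{Kummer subspace} if $T(p)=T(p^\#)=0$ for all $p\in P$. This property survives scalar extension. In a division algebra it says that $1\approx p$ for all nonzero $p\in P$.

\begin{lemma}\label{step}
If $x\approx y$, the norm similarity
$$\theta(x,y):=N(x)^{-1}N(y)\,U_xU_y^{-1}$$
maps $x$ to $y$.
\end{lemma}
\begin{proof}
By (\ref{e1}) and (\ref{e2}),
$$N(y)U_y^{-1}x=N(y)^{-1}U_{y^\#}x=N(y)^{-1}T(y^\#,x)y^\#-y\times x=-x\times y.$$
The last expression is symmetric in $x$ and $y$, so $N(y)U_y^{-1}x=N(x)U_x^{-1}y$.
\end{proof}

We now choose the isotope. The first half of the next statement is the theorem of (\cite{Th-3}).

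\begin{proposition}\label{isotope}
An Albert division algebra has an isotope that contains a cyclic cubic subfield and a Kummer subspace of dimension $4$.
\end{proposition}
\begin{proof}
Write $A=J(B,\sigma,u,\mu)$. By Wedderburn's theorem, a central division algebra of degree $3$ has a cyclic cubic subfield. If $K$ is split, this gives such a subfield of $D_+\subset A$. If $K$ is a field, take a cyclic cubic $E/K$ inside $B$, with Galois group $\langle\rho\rangle$ and normal basis $n,\rho n,\rho^2n$. Put
$$x=(0,\rho n-n),\qquad y=(0,\rho^2n-\rho n).$$
These vectors are independent, and $\rho$ acts on their $k$-span by $x\mapsto y\mapsto -x-y$. This action preserves $N$, by (\ref{norm}). Hence the cubic $f(t)=N(tx-y)$ satisfies
$$f(t)=-(t+1)^3f\bigl(-1/(t+1)\bigr).$$
It is irreducible, since $N$ is anisotropic. If $\xi$ is a root, then so is $-1/(\xi+1)$, and this root differs from $\xi$ because $\xi$ has degree $3$. So $k(\xi)/k$ is cyclic. In the isotope with identity $x$, the element $y$ has minimal polynomial $f/N(x)$ and generates a copy of $k(\xi)$.

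We may thus assume that $A$ has a cyclic cubic subfield $L$. Let $W\supset L$ be a subspace of dimension $5$. As $\dim W^\#\le15<27$, there is $a\ne0$ orthogonal to $W^\#$. The space
$$P=\{p\in W: T(a^\#,p)=0\}$$
has dimension at least $4$, and $a\approx p$ for all nonzero $p\in P$. Choose a nonzero $e\in P\cap L$. Since $\theta(a,e)$ maps $a$ to $e$, it maps $P$ to a Kummer subspace of the isotope with identity $e$. That isotope still has $L$ as a subfield.
\end{proof}

The next two results, which join automorphisms to $1$ inside $\bStr(A)$, are due to Thakur (\cite{Th-2}, \cite{Th-4}); see also (\cite{ACP-2}). The dimension count in the lemma is of a kind familiar from work on unitary Whitehead groups.

\begin{lemma}\label{nine}
Let $A=J(B,\sigma,u,\mu)$ be a division algebra with first summand $S$.
\begin{itemize}
\item[\rm(a)] For $b\in B^\times$, the map $x\mapsto bx\sigma(b)$ on $S$ extends to some $\tilde b\in\cR$.
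\item[\rm(b)] Every automorphism of $A$ that stabilizes $S$ lies in $\cR$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the involution $\tau(z)=u\sigma(z)u^{-1}$. Its symmetric elements form the $9$-dimensional space $H=uS$, whose nonzero elements are invertible.

(a) An invertible $d\in K+H$ commutes with $\tau(d)$. So $c=d\tau(d)^{-1}$ satisfies $c\tau(c)=1$, that is, $cu\sigma(c)=u$. Also $N_B(c)=\nu/\bar\nu$, where $\nu=N_B(d)$. It follows that
$$\hat d:(x,z)\mapsto\bigl(dx\sigma(d),\ \sigma(d)^\#zc\bigr)$$
multiplies each of the three terms of (\ref{norm}) by $\nu\bar\nu$. Joining $1$ to $d$ by a line in $K+H$ shows that $\hat d\in\cR$. Now $bH$ and $K+H$ have dimensions $9$ and $10$ in the $18$-dimensional $k$-space $B$. So $bs=d$ for some nonzero $s\in H$ and some $d\in K+H$. Take $\tilde b=\hat d\,\hat s^{-1}$.

(b) Let $\phi$ be such an automorphism. By Hua's theorem, a Jordan automorphism of an associative division algebra is an automorphism or an anti-automorphism. In degree $3$ there is no anti-automorphism fixing the center. Applying this to $S\otimes K=B_+$, or to $S=D_+$ if $K$ is split, we find that $\phi|_S$ is conjugation by some $b\in B^\times$ with $\sigma(b)b\in k^\times$. By (a), we may therefore assume that $\phi$ fixes $S$ pointwise.

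Then $\phi$ preserves $S^\perp=B$, and commutes there with left multiplication by the elements of $S$. These generate the ring $B$, so $\phi(x,z)=(x,zc)$ for some $c\in B$. By (\ref{norm}), such a map preserves $N$ exactly when $c\tau(c)=1=N_B(c)$. Thus $\phi$ comes from a $k$-point of $\mathbf{SU}(B,\tau)$, which has rank $2$ and is $R$-trivial.
\end{proof}

\begin{proposition}\label{inStr}
If an Albert division algebra $A$ has a cyclic cubic subfield $L$, then $\Aut(A)\subset\cR$.
\end{proposition}
\begin{proof}
Let $g\in\Aut(A)$, and let $\rho$ generate $\mathrm{Gal}(L/k)$. By (S), we can write $A=J(B,\sigma,u,\mu)$ with $L$ and $g(L)$ in the first summand $S$. The Skolem--Noether theorem for $B$ gives $b\in B^\times$ with $b\,g(l)\,b^{-1}=\rho(l)$ for all $l\in L$. With $w=b\sigma(b)$, we get
$$\tilde b\,g(l)=\rho(l)\,w\qquad(l\in L).$$
These elements are symmetric, so $w$ commutes with $L$. Hence $w\in LK\cap S=L$. Put $e=\rho(w)$ and $\phi=N(w)^{-1}U_e\,\tilde b\,g$. Since $N(w)=w\,e\,\rho(e)$, we have
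$$\phi(el)=e\rho(l)\qquad(l\in L).$$
So $\phi$ is an automorphism of the isotope with identity $e$. It stabilizes $L$, and its fixed vectors in $L$ form the line $ke$. As its fixed space has dimension at least $3$, it fixes some $v\notin L$. Then $\phi$ stabilizes the subalgebra of the isotope generated by $L$ and $v$. By (S) and Lemma \ref{nine}(b), $\phi\in\cR$. Therefore $g\in\cR$.
\end{proof}

It remains to bring paths from $\bStr(A)$ back to $\bAut(A)$. If $1\approx y\approx z\approx1$, then by Lemma \ref{step}
\begin{equation}\label{comm}
\theta(z,1)\,\theta(y,z)\,\theta(1,y)=U_zU_yU_z^{-1}U_y^{-1}=:[U_z,U_y]
\end{equation}
fixes $1$, and so is an automorphism.

\begin{lemma}\label{triangle}
If $1\approx y\approx z\approx 1$, then $[U_z,U_y]\in R\bAut(A)(k)$.
\end{lemma}
\begin{proof}
Put $w=(1-t)y^\#+tz$, so that
$$w^\#=(1-t)^2N(y)\,y+t(1-t)\,y^\#\times z+t^2z^\#.$$
We claim that $1\approx y\approx w\approx1$ over $k(t)$. This means that $w$ is orthogonal to $1$ and $y^\#$, and that $w^\#$ is orthogonal to $1$ and $y$. By (\ref{e3}) and (\ref{e4}), we have $1\times y=-y$, $1\times y^\#=-y^\#$ and $y\times y^\#=-N(y)1$. The symmetry of $T(\cdot\times\cdot,\cdot)$ then gives
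\begin{align*}
T(y,y)&=-2T(y^\#)=0, & T(y^\#,y^\#)&=-2N(y)T(y)=0,\\
T(y^\#\times z,1)&=-T(y^\#,z)=0, & T(y^\#\times z,y)&=-N(y)T(z)=0.
\end{align*}
The remaining terms vanish by hypothesis, which proves the claim. Since $w_0=y^\#$ and $w_1=z$ are invertible, $[U_w,U_y]$ is a path in $\bAut(A)$ ending at $[U_z,U_y]$. It starts at $[U_{y^\#},U_y]$, which is the identity by (\ref{e2}).
\end{proof}

\begin{proposition}\label{retract}
If an Albert division algebra $A$ has a Kummer subspace $P$ of dimension $4$, then $\Aut(A)\cap\cR=R\bAut(A)(k)$.
\end{proposition}
\begin{proof}
Let $\psi$ be a path in $\bStr(A)$ from the identity to $g\in\Aut(A)$. Put $a=\psi(1)$, so that $a_0=a_1=1$. Fix a plane $Q\subset P$, and extend scalars to $k(t)$. Since $\dim(\psi Q)^\#\le3<\dim P$, there is a nonzero $y\in P$ orthogonal to $(\psi Q)^\#$. Since $\psi Q$ is a plane, there is a nonzero $z\in\psi Q$ orthogonal to $y^\#$.

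Multiplying by powers of $t$ and $t-1$, we make $y$ and $z$ regular and nonzero at $t=0$ and $t=1$. Their values there are invertible, as $A$ is a division algebra. We now have
$$1\approx y\approx z\approx a.$$
The first relation holds because $y\in P$, the second by construction, and the third because $\psi^{-1}z\in P$. Hence
$$\gamma=\theta(z,a)\,\theta(y,z)\,\theta(1,y)$$
is a path in $\bStr(A)$ that maps $1$ to $a$. So $\gamma^{-1}\psi$ is a path in $\bAut(A)$, from $\gamma_0^{-1}$ to $\gamma_1^{-1}g$. For $i=0,1$ we have $1\approx y_i\approx z_i\approx1$, and $\gamma_i=[U_{z_i},U_{y_i}]$ by (\ref{comm}). By Lemma \ref{triangle}, $\gamma_0$ and $\gamma_1$ lie in $R\bAut(A)(k)$. Therefore $g$ does too. The reverse inclusion is clear.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be an Albert algebra over any field $k$. There is an invertible $v\in A$ such that $\bAut(A^{(v)})$ is $R$-trivial.
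\end{theorem}
\begin{proof}
By Proposition \ref{reduced}, we may assume that $A$ is a division algebra. Replace $A$ by the isotope of Proposition \ref{isotope}, and put $G=\bAut(A)$ and $E=k(G)$. The group $G$ is unirational (\cite{Bo}, 18.2), so $E$ embeds in a purely transcendental extension of $k$. Hence $A\otimes E$ is a division algebra, and it inherits the cyclic subfield and the Kummer subspace. Propositions \ref{inStr} and \ref{retract}, applied over $E$, give a path from $1$ to the generic point of $G$.

The finitely many coefficients of this path are rational functions on $G$. Choose a dense open $\Omega\subset G$ on which they are regular and on which the denominators of the path do not vanish at $t=0,1$. For any field $F\supset k$, specializing the path shows that $\Omega(F)\subset RG(F)$. As $F$ is infinite, $G(F)$ is Zariski dense in $G$. So for each $g\in G(F)$ the set $\Omega\cap g\Omega^{-1}$ has an $F$-point, and $g\in\Omega(F)\Omega(F)\subset RG(F)$.
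\end{proof}

\begin{corollary}
Let $A$ be an Albert algebra over a field of any characteristic. If all isotopes of $A$ are isomorphic, then $\bAut(A)$ is $R$-trivial. This applies in particular to first Tits constructions.
\end{corollary}
\begin{proof}
Here $A\cong A^{(v)}$, with $v$ as in Theorem \ref{main}. A first Tits construction is either split, or a division algebra whose isotopes are all isomorphic (\cite{PR}, Cors.~4.2, 4.9). In the split case the isotopes are all split.
\end{proof}

\noindent
{\bf Remark.} The method also shows that \emph{$\bAut(A)$ is $R$-trivial whenever $f_5(A)=0$}. First let $A$ be as in Proposition \ref{isotope}, and let $\psi\in\Str(A)$. The construction in Proposition \ref{retract}, carried out over $k$, gives $\gamma\in\cR$ with $\gamma(1)=\psi(1)$. So $\psi\in\cR$ by Proposition \ref{inStr}. This recovers the equality $\Str(A)=\cR$ of (\cite{Th-4}, \cite{ACP-2}) for all Albert division algebras. Consequently the proof of Theorem \ref{main} applies to every division algebra with a $4$-dimensional Kummer subspace, cyclic or not.

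Now suppose $f_5(A)=0$. The isotope in Proposition \ref{reduced} contains the nilpotent element $E_{11}$, so its invariant $f_5$ vanishes (\cite{Pe}, 4.4). Reduced Albert algebras are classified by $f_3$ and $f_5$ (\cite{GPR}, Thm.~41.21). Hence $A$ is isomorphic to that isotope if it is reduced, and we are done. If $A$ is a division algebra, the same description holds for $A\otimes M$, where $M$ is a cubic subfield. The quadratic form $T(x^\#)$ is invariant under the split torus of Proposition \ref{reduced}, so it vanishes on the $9$-dimensional sum of the positive weight spaces in $A\otimes M$. By Springer's theorem on extensions of odd degree, it vanishes on a $9$-dimensional subspace of $A$. The elements of trace zero in that subspace form a Kummer subspace of dimension at least $8$.

\begin{thebibliography}{ACP-2}
\bibitem[ACP-1]{ACP-1} S. Alsaody, V. Chernousov, A. Pianzola, \emph{$R$-triviality of groups of type $F_4$ arising from the first Tits construction}, arXiv:1911.12910.
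\bibitem[ACP-2]{ACP-2} S. Alsaody, V. Chernousov, A. Pianzola, \emph{On the Tits--Weiss conjecture and the Kneser--Tits conjecture for $E_{7,1}^{78}$ and $E_{8,2}^{78}$} (with an appendix by R. M. Weiss), Forum Math. Sigma 9 (2021), e75.
\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BT]{BT} A. Borel, J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.
\bibitem[CP]{CP} V. Chernousov, V. Platonov, \emph{The rationality problem for semisimple group varieties}, J. reine angew. Math. 504 (1998), 1--28.
\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson, M. L. Racine, \emph{Albert algebras over commutative rings}, Cambridge Univ. Press, 2024.
\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.
\bibitem[McC]{McC} K. McCrimmon, \emph{The Freudenthal--Springer--Tits constructions revisited}, Trans. Amer. Math. Soc. 148 (1970), 293--314.
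\bibitem[Pe]{Pe} H. P. Petersson, \emph{Structure theorems for Jordan algebras of degree three over fields of arbitrary characteristic}, Comm. Algebra 32 (2004), 1019--1049.
\bibitem[PR]{PR} H. P. Petersson, M. L. Racine, \emph{Springer forms and the first Tits construction of exceptional Jordan division algebras}, Manuscripta Math. 45 (1984), 249--272.
\bibitem[PT]{PT} H. P. Petersson, M. Thakur, \emph{Homogeneous Freudenthal algebras and the first Tits construction}, arXiv:2603.17649.
\bibitem[Ro]{Ro} M. Rost, \emph{The chain lemma for Kummer elements of degree $3$}, C. R. Acad. Sci. Paris S\'er. I 328 (1999), 185--190.
\bibitem[Th-1]{Th-2} M. Thakur, \emph{Automorphisms of Albert algebras and a conjecture of Tits and Weiss II}, Trans. Amer. Math. Soc. 372 (2019), 4701--4728.
\bibitem[Th-2]{Th-3} M. Thakur, \emph{The cyclicity problem for Albert algebras}, arXiv:1908.02942.
\bibitem[Th-3]{Th-4} M. Thakur, \emph{Albert algebras and the Tits--Weiss conjecture}, arXiv:1911.04976.
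\bibitem[Th-4]{Th-5} M. Thakur, \emph{On $R$-triviality of $F_4$}, Israel J. Math. (2021), 145--161; arXiv:1912.01433.
\bibitem[Th-5]{Th-6} M. Thakur, \emph{On $R$-triviality of $F_4$-II}, arXiv:2001.09749.
\bibitem[Ti]{Ti} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.
\bibitem[Vos]{Vos} V. E. Voskresenski\u{\i}, \emph{Algebraic groups and their birational invariants}, Amer. Math. Soc., 1998.
\end{thebibliography}
\end{document}
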